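# Sharp bounds for the number of gaps in the two-dimensional three-distance problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1,\alpha,\beta$ be rationally independent, and let $g(N)$ be the number of distinct gap lengths between the points $n\alpha+m\beta \bmod 1$, $0\le n,m<N$. Berthé and Kim constructed a pair with $g(N)\le 7$ for all $N$ and a pair with $g$ unbounded, and asked whether $7$ can be lowered to $6$. We prove that it cannot. We also construct explicit pairs for which $g(N)$ tends to infinity, and we determine how fast $g$ can grow. Every pair satisfies $g(N)=o(N)$ and $\liminf g(N)/\sqrt N=0$, and neither statement can be improved. Finally, we extend the seven-gap construction to every dimension.

## 1. Introduction

Call $\theta\in\mathbb R^d$ *independent* if $1,\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb Q$. The points
$$n_1\theta_1+\dots+n_d\theta_d \bmod 1,\qquad 0\le n_i<N,$$
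cut the circle into arcs. Let $g(N)=g_\theta(N)$ be the number of distinct lengths of these arcs. For $d=1$, the three-distance theorem [S] says that $g(N)\le3$. Our main subject is the case $d=2$, where we write $\theta=(\alpha,\beta)$.

### Previous results for $d=2$

- Geelen and Simpson [GS] proved that $g(N)\le N+3$.
- Boshernitzan and Dyson proved that $g$ is bounded for badly approximable pairs; see [B+]. With a triangle in place of the square, Bleher, Homma, Ji, Roeder and Shen [B+] gave, for each $\delta>0$, examples with more than $N^{1-\delta}$ lengths at arbitrarily large scales $N$.
- Haynes and Marklof [HM] proved that $\limsup g(N)=\infty$ and $\liminf g(N)<\infty$ for almost every pair.
- Berthé and Kim [BK] constructed (i) an independent pair, not badly approximable, with $g(N)\le7$ for all $N$, and (ii) an independent pair with $\limsup g(N)=\infty$. Their proof of (ii) gives $g(N)\gg\sqrt N$ along a sparse sequence. They asked whether an independent pair can have $g(N)\le6$ for all $N$.
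- Haynes [H] recently proved that the number of gaps is unbounded when $1,\alpha,\beta$ is a basis of a cubic field and rectangles of all shapes are allowed.

### New results

**Theorem 1.** *Let $(\alpha,\beta)$ be any independent pair. Then:*

(a) *$g(N)\ge7$ for all $N$ in a set of upper density $1$;*

(b) *$g(N)=o(N)$;*

(c) *$\liminf_{N\to\infty} g(N)/\sqrt N=0$.*

Part (a) answers the question of Berthé and Kim in the negative, even if finitely many $N$ are discarded. Thus the least possible value of $\sup g(N)$, and of $\limsup g(N)$, is exactly $7$. Parts (b) and (c) are also best possible, and a single pair can show this for both.

**Theorem 2.** *Let $\psi:\mathbb N\to(0,\infty)$ tend to $0$, however slowly. There is an independent pair such that*
$$g(N)\ge\psi(N)\sqrt N\quad\text{for all large }N,\qquad g(N)\ge\psi(N)N\quad\text{for infinitely many }N.$$
*Moreover, the explicit pair*
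$$\alpha=\sum_{k\ge1}3^{-k!},\qquad \beta=\sum_{k\ge1}(-1)^k3^{-k!}$$
*is independent and satisfies*
$$\liminf_{N\to\infty}\frac{\log g(N)}{\log N}=\frac12,\qquad \limsup_{N\to\infty}\frac{\log g(N)}{\log N}=1.$$

This replaces the upper limit in (ii) by a true limit, with the optimal rate. To my knowledge, no pair with $g(N)\to\infty$ was previously known.

Our last result extends (i) to all dimensions. Write $\|\cdot\|$ for the distance to the nearest integer. Recall that $\theta$ is *badly approximable* if $\inf_{n\in\mathbb Z^d\setminus\{0\}}|n|_\infty^d\|n\cdot\theta\|>0$. It is *singular* if, for every $c>0$ and all large $X$, some $n\in\mathbb Z^d$ satisfies $0<|n|_\infty\le X$ and $\|n\cdot\theta\|\le cX^{-d}$. Badly approximable vectors are nonsingular, and so is almost every vector.

**Theorem 3.** *Let $d\ge2$.*

(a) *Let $p_1,\dots,p_d$ be distinct primes. For $k\geq1$ with $k\equiv i\pmod d$, let $q_k>1$ be a power of $p_i$, and suppose that $q_{k+1}\ge q_k^4$ for all $k$. Put*
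$$\theta_i=\sum_{k\equiv i\ (\mathrm{mod}\ d)}\frac1{q_k}.$$
*Then $\theta$ is independent, is not badly approximable, and satisfies $g(N)\le2^{d+1}-1$ for all $N$.*

(b) *Every independent nonsingular $\theta\in\mathbb R^d$ satisfies $g(N)\ge2^{d+1}-1$ on a set of upper density $1$.*

For $d\ge3$ we do not determine the minimum of $\limsup g(N)$ over all independent vectors.

The lattice description of gaps used below comes from [MS, HM]. Section 3 adapts the classical idea of Minkowski and Voronoi of taking minimal vectors in classes modulo $2$. Section 4 starts from Liang's sliding argument [L]. Section 5 produces gap lengths in arithmetic progression, as do [HM, BK, H]; the new point is that our progressions persist over overlapping ranges of $N$. Section 6 simplifies and extends the strategy of [BK].

## 2. Gap vectors

Let $\theta$ be independent. For $v=(v_0,\dots,v_d)\in\mathbb R^{d+1}$ put
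$$\bar v=(v_1,\dots,v_d),\qquad |v|=\max_{1\le i\le d}|v_i|,\qquad h(v)=v_0+\bar v\cdot\theta.$$
We call $|v|$ the *size* and $h(v)$ the *height* of $v$. The map $v\mapsto(h(v),\bar v)$ preserves volume, and $h$ is injective on $\mathbb Z^{d+1}$. Only finitely many integer vectors have size and absolute height below given bounds.

Intervals of coordinates are always intervals of integers. Fix $N$ and let $B=[0,N-1]^d$. A *window* is a translate of $B$ in $\mathbb Z^d$.

Let $v\in\mathbb Z^{d+1}$ have positive height. A window *witnesses* $v$ if it contains $0$ and $\bar v$, but contains no $\bar w$ with $w\in\mathbb Z^{d+1}$ and $0<h(w)<h(v)$. If such a window exists, we call $v$ a *gap vector*.

Our points on the circle lift to the set $\{h(x):x\in\mathbb Z^{d+1},\ \bar x\in B\}\subset\mathbb R$. Two elements $h(x)<h(x')$ of this set are consecutive exactly when $B-\bar x$ witnesses $x'-x$. Since $h$ is injective, **$g(N)$ equals the number of gap vectors.**

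Changing the sign of $\theta_i$ amounts to reflecting the $i$th coordinate, so it does not change $g$.

## 3. At least seven gaps

For a nonzero class $c\in\mathbb Z^{d+1}/2\mathbb Z^{d+1}$ and $N\ge1$, put
$$\mu_c(N)=\min\{|h(v)|:v\in c,\ |v|\le N\}>0.$$
Call $N\ge2$ a *record* if $\mu_c(N)<\mu_c(N-1)$ for some $c\ne0$.

**Lemma 4.** *If $N\ge2$ is not a record, then $g(N)\ge2^{d+1}-1$.*

*Proof.* We show that each class $c\ne0$ contains a gap vector. Since $c=-c$ and $N$ is not a record, there is $v\in c$ with $|v|\le N-1$ and $h(v)=\mu_c(N)$.

For $1\le i\le d$, the integers $t$ with $|2t-v_i|\le N$ form an interval with at least $N$ elements, containing $0$ and $v_i$. As $|v_i|\le N-1$, it has a subinterval with exactly $N$ elements that contains $0$ and $v_i$. Let $W$ be the product of these subintervals.

Suppose that $w$ is an integer vector with $\bar w\in W$ and $0<h(w)<h(v)$. Then
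$$2w-v\in c,\qquad |2w-v|\le N,\qquad |h(2w-v)|<h(v)=\mu_c(N),$$
which is impossible. So $W$ witnesses $v$. ∎

It remains to show that records are rare at suitable scales. Define
$$K(X,\delta)=\{y\in\mathbb R^{d+1}:|y|\le X,\ |h(y)|\le\delta X^{1-d}\}.$$
This symmetric convex body has volume $2^{d+1}\delta X$. Consider the following property of $\theta$.

**(P)** For every $\delta>0$ there are arbitrarily large $X$ for which $K(X,\delta)$ contains $d+1$ linearly independent integer vectors.

**Lemma 5.** *If (P) holds, the set of records has lower density $0$.*

*Proof.* Fix $A>d+1$ and put $\delta=(4A)^{-d-1}$. Take a large $X$ such that $K=K(X,\delta)$ contains linearly independent integer vectors $w^0,\dots,w^d$. Let
$$P=\Big\{\sum_i t_iw^i:|t_i|\le\tfrac12\Big\}\subset\tfrac{d+1}2K.$$
Then $P+\mathbb Z^{d+1}=\mathbb R^{d+1}$, so every class modulo $2$ meets $2P\subset(d+1)K$. Hence $\mu_c(N)\le(d+1)\delta X^{1-d}$ whenever $N\ge(d+1)X$. It follows that every record between $(d+1)X$ and $AX$ is the size of some integer vector in $AK$.

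The set $P$ contains a measurable fundamental domain for $\mathbb Z^{d+1}$. Its translates by the integer points of $AK$ are disjoint and lie in $2AK$. Therefore
$$\#(AK\cap\mathbb Z^{d+1})\le\operatorname{vol}(2AK)=(4A)^{d+1}\delta X=X.$$
So there are at most $(d+2)X$ records up to $AX$, for arbitrarily large $X$. Their lower density is at most $(d+2)/A$, and $A$ is arbitrary. ∎

We use Minkowski's second theorem in the following form: the successive minima of a symmetric convex body $K\subset\mathbb R^n$ with respect to $\mathbb Z^n$ satisfy $\lambda_1\cdots\lambda_n\operatorname{vol}K\le2^n$. The next lemma is in the spirit of the classical work of Khintchine and Jarník on singular systems.

**Lemma 6.** *Property (P) holds for every independent pair. It also holds for every independent nonsingular vector in any dimension.*

*Proof.* Let $d=2$ and suppose that (P) fails for some $\delta$. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the successive minima of $K_X=K(X,\delta)$. For all large $X$ we have $\lambda_3>1$, and hence
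$$\lambda_1\lambda_2\le\frac1{\delta X}.$$
Choose linearly independent integer vectors $p\in\lambda_1K_X$ and $q\in\lambda_2K_X$. As $X\to\infty$ we have $\lambda_1\to0$, so $0\ne h(p)\to0$, and therefore $|p|\to\infty$. Since $|p|\le\lambda_1X$, we get $\lambda_2\le1/(\delta|p|)\to0$.

Thus, for large $X$, the integer points of $K_X$ span a plane $\Pi_X$, which is already spanned by the integer points of $\frac12K_X$. For $X\le Y\le2X$ we have $\frac12K_X\subset K_Y$, so $\Pi_X=\Pi_Y$. Hence $\Pi_X$ is eventually a fixed plane $\Pi$.

Let $p^*,q^*$ be a basis of $\Pi\cap\mathbb Z^3$, and consider the alternating bilinear map
$$\omega(x,y)=h(x)y-h(y)x.$$
The vector $\omega(p^*,q^*)$ is nonzero and has height $0$, so it has positive size. The vector $\omega(p,q)$ is a nonzero integer multiple of it. But $|\omega(p,q)|\le2\delta\lambda_1\lambda_2\to0$, a contradiction.

Now let $\theta\in\mathbb R^d$ be nonsingular. There are $c>0$ and arbitrarily large $X$ such that
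$$C=\{y:|y|\le X,\ |h(y)|\le cX^{-d}\}$$
contains no nonzero integer point. For this body $\lambda_1\geq1$, so Minkowski's theorem gives $\lambda_{d+1}\le1/c$. For any fixed $\delta$ and large $X$ we have $c^{-1}C\subset K(X/c,\delta)$. This proves (P). ∎

Lemmas 4–6 prove Theorem 1(a) and Theorem 3(b).

## 4. Upper bounds

In this section $d=2$, and all vectors lie in $\mathbb Z^3$. Call $U\ge1$ a *best-approximation size* if there is a vector $u$ with $|u|=U$ such that
$$|h(u)|<|h(z)|\qquad\text{for all }z\ne0\text{ with }|z|<U.\tag{1}$$
The number $1$ is such a size. There are infinitely many, because $\min\{|h(z)|:z\ne0,\ |z|\le U\}$ is positive and tends to $0$ as $U\to\infty$. These sizes are unaffected by changing the sign of $\alpha$ or $\beta$.

**Proposition 7.** *Let $1=U_0<U_1<\dots<U_k$ be any best-approximation sizes, not necessarily consecutive. For all $N$,*
$$g(N)\le16+72\sum_{j=1}^k\frac{U_j}{U_{j-1}}+\frac{16N}{U_k}.$$

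*Proof of Theorem 1(b) and (c), assuming Proposition 7.* Using the sizes $1<U$, we get $\limsup g(N)/N\le16/U$. Letting $U\to\infty$ proves (b).

Using the sizes $1<V<U$ and $N=\lfloor U^2/V\rfloor$, we get
$$g(N)\le16+72V+88U/V.$$
Letting $U\to\infty$ gives $\liminf g(N)/\sqrt N\le88/\sqrt V$. Letting $V\to\infty$ proves (c). ∎

We prove Proposition 7 in three steps. Fix $N\ge2$; the case $N=1$ is trivial.

### Step 1. Reduction to sliding minima

For $0\le t<N$ let $J_t=[t-N+1,t]$. These are exactly the intervals of $N$ integers that contain $0$. Let $I$ be one of the four intervals
$$[0,N-1],\qquad[-N+1,0],\qquad[1,N],\qquad[-N,-1].$$
Let $f_I(t)$ be the vector $v$ of least positive height with $\bar v\in I\times J_t$. Let $\nu_I$ be the number of values of $f_I$.

If $t<t'<t''$, then $J_t\cap J_{t''}\subset J_{t'}\subset J_t\cup J_{t''}$. Consequently, each level set of $f_I$ is an interval.

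**Lemma 8.** *We have $g(N)\le\sum_I\nu_I$.*

*Proof.* Let $v$ be a gap vector. Choose a witnessing window $W=[a,a+N-1]\times J_t$ with $a$ maximal. Since $W+(1,0)$ does not witness $v$, one of three cases occurs.

*Case 1: $a=0$.* Then $v=f_{[0,N-1]}(t)$.

*Case 2: $a=v_1$.* The symmetry $w\mapsto v-w$ shows that $\bar v-W$ also witnesses $v$. Its first factor is $[-N+1,0]$, so $v$ is a value of $f_{[-N+1,0]}$.

*Case 3: there is $w$ with $w_1=a+N$, $w_2\in J_t$ and $0<h(w)<h(v)$.* Put $s=t-w_2\in[0,N-1]$. Then
$$W-\bar w=[-N,-1]\times J_s,\qquad \bar w-W=[1,N]\times J_{N-1-s}.$$
Among the vectors $y$ with $\bar y\in W$, the lowest one above $w$ is $v$, and the highest one below $w$ is $0$. Hence
$$v=(v-w)+w=f_{[-N,-1]}(s)+f_{[1,N]}(N-1-s).$$
As functions of $s$, both summands have intervals as level sets. So their sum takes at most $\nu_{[-N,-1]}+\nu_{[1,N]}$ values. ∎

By reflecting the coordinates, it now suffices to prove the following statement for $I=[0,N-1]$ and for $I=[1,N]$:
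$$\#\{\text{values }v\text{ of }f_I\text{ with }v_2\ge0\}\le2+9\sum_{j=1}^k\frac{U_j}{U_{j-1}}+\frac{2N}{U_k}.\tag{2}$$
Indeed, there are four intervals $I$ and two signs of $v_2$, so Lemma 8 then bounds $g(N)$ by eight times the right side.

### Step 2. The values form a monotone chain

Put $I_1=I$ and $I_2=[0,N-1]$. List the values counted in (2) as $v^0,\dots,v^m$ in order of decreasing height. Their projections lie in $I_1\times I_2$. Choose $t_i$ with $v^i=f_I(t_i)$.

Since $v^{i+1}$ is lower than $v^i$, its second coordinate is not in $J_{t_i}$. Therefore
$$v_2^i\le t_i<v_2^{i+1}.$$
For $i\ge1$ this gives $J_{t_{i-1}}\cup J_{t_i}\supset[v_2^i-N,v_2^i]$. The minimality of $v^{i-1}$ and $v^i$ now shows that, for $i\ge1$,
$$\text{no vector }y\text{ has }\quad 0<h(y)<h(v^i),\quad y_1\in I_1,\quad y_2\in[v_2^i-N,v_2^i].\tag{3}$$

Call the differences $z=v^{i+1}-v^i$, for $1\le i<m$, the *steps*, counted with multiplicity. Each step has $z_2>0$. Applying (3) to $y=-z$ gives $-z_1\notin I_1$. Since $|z_1|\le N-1$ and $I_1\supset[1,N-1]$, we conclude that $z_1\ge0$.

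Thus both coordinates are nondecreasing along $v^1,\dots,v^m$, and
$$\sum_{\text{steps }z}|z|\le2N.\tag{4}$$

### Step 3. Short steps have small total size

**Lemma 9.** *If $U$ is a best-approximation size, then $\sum|z|\le9U$, where the sum is over the steps with $|z|<U$.*

*Proof.* By (4) we may assume $U\le N-1$. Take $u$ as in (1), and put $a_1=|u_1|$ and $a_2=|u_2|$. Call a step *short* if its size is less than $U$.

Set aside the last short step. Let $z=v'-v$ be any other short step, where $v=v^i$ and $v'=v^{i+1}$. By (1),
$$|h(u)|<h(v)-h(v').$$
Some later short step also lowers the height by more than $|h(u)|$, and all heights in the chain are positive. So $|h(u)|<h(v')$ as well. It follows that the four vectors
$$-z\pm u,\qquad v'\pm u$$
have heights strictly between $0$ and $h(v)$.

We claim that, for $\{j,l\}=\{1,2\}$,
$$z_j<a_j\quad\Longrightarrow\quad v'_l-\min I_l<a_l\ \text{ or }\ \max I_l-v'_l<a_l.\tag{5}$$

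Suppose $z_1<a_1$. Choose the sign so that $y=-z\pm u$ has $y_1=a_1-z_1$, which lies in $[1,N-1]\subset I_1$. By (3), $y_2\notin[v_2-N,v_2]$. Equivalently, $\pm u_2\notin[v'_2-N,v'_2]$ for the chosen sign. Thus $a_2>v'_2$ or $a_2>N-v'_2$, which gives (5).

Suppose $z_2<a_2$. Choose the sign so that $y=v'\pm u$ has $y_2=v_2+z_2-a_2$, which lies in $[v_2-N,v_2]$. By (3), $y_1=v'_1\pm u_1\notin I_1$, which again gives (5).

Since $|z|<\max(a_1,a_2)$, the inequality $z_j<a_j$ holds for at least one index $j$. Suppose it fails for the other index $l$. Then $v'_l-\min I_l\ge z_l\ge a_l$, so (5) gives $\max I_l-v'_l<a_l$. By monotonicity, no later step can have $l$th coordinate at least $a_l$. So this situation occurs at most once for each $l$. Set aside these steps too; there are at most two of them.

Every remaining short step has $z_1<a_1$ and $z_2<a_2$. By (5), for each $l$ the segment from $v_l$ to $v'_l$ lies within distance $a_l$ of the left end of $I_l$, or within distance $2a_l$ of its right end. For fixed $l$ these segments have disjoint interiors, so their lengths $z_l$ sum to at most $3a_l$.

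The remaining short steps therefore have total size at most $3a_1+3a_2\le6U$. The steps set aside contribute at most $3U$. ∎

By Lemma 9, at most $9U_j/U_{j-1}$ steps satisfy $U_{j-1}\le|z|<U_j$. By (4), at most $2N/U_k$ steps satisfy $|z|\ge U_k$. The number of values $v^i$ exceeds the number of steps by at most $2$. This proves (2), hence Proposition 7, and completes the proof of Theorem 1. ∎

## 5. Pairs with many gaps for every large $N$

Let $3\le q_1<q_2<\cdots$ be powers of $3$ whose ratios $R_k=q_{k+1}/q_k$ are strictly increasing. Put
$$\alpha=\sum_{k\ge1}\frac1{q_k},\qquad\beta=\sum_{k\ge1}\frac{(-1)^k}{q_k}.$$
For $v\in\mathbb Z^3$ define the integer-valued linear forms
$$s_k(v)=v_1+(-1)^kv_2,\qquad \ell_k(v)=q_k\Big(v_0+\sum_{j\le k}\frac{s_j(v)}{q_j}\Big).$$
We have $h(v)=v_0+\sum_js_j(v)/q_j$ and $\sum_{j>k}1/q_j\le3/(2q_{k+1})$. Hence
$$\ell_{k+1}=R_k\ell_k+s_{k+1},\qquad \ell_k\equiv s_k\pmod3,\qquad |q_kh(v)-\ell_k(v)|\le\frac{3|v|}{R_k}.\tag{6}$$

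The pair is independent. Indeed, if $h(v)=0$, then (6) gives $\ell_k(v)=0$ for all large $k$. It then gives $s_k(v)=0$ for all large $k$. So $\bar v=0$, and hence $v=0$.

**Proposition 10.** *If $k\ge1$ and $N\le R_{k+1}/3$, then*
$$g(N)\ge\frac{\min(N,R_k)}{6q_k}.$$

*Proof.* We may assume $N\ge2$. After reflecting the second coordinate if $k$ is odd, we have
$$s_k(v)=s_{k+2}(v)=v_1+v_2,\qquad s_{k+1}(v)=v_1-v_2.$$

For $|y|<N$ and $j\in\{k+1,k+2\}$, (6) gives $|q_jh(y)-\ell_j(y)|<1$. So if $\ell_j(y)\ne0$, then $h(y)$ has the same sign as $\ell_j(y)$.

In particular, suppose that $|y|<N$, $h(y)>0$ and $\ell_{k+1}(y)=0$. Then $s_{k+2}(y)=\ell_{k+2}(y)\ge0$ and $s_{k+1}(y)=-R_k\ell_k(y)$. That is,
$$y_1+y_2\ge0,\qquad y_1-y_2\in R_k\mathbb Z.\tag{7}$$

Put $M=\min(N-1,(R_k-1)/2)$. For $1\le r\le M$, let $t=N-1-r$, and look for an integer vector
$$v=(v_0,-t,-t-1)\qquad\text{with}\qquad\ell_k(v)=0.$$
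Such a vector exists exactly when
$$t\,\ell_k(0,1,1)+\ell_k(0,0,1)\equiv0\pmod{q_k}.$$
Since $\ell_k(0,1,1)\equiv2\pmod3$, this condition defines one residue class modulo $q_k$. We thus obtain at least $\lfloor M/q_k\rfloor$ distinct vectors $v$. Each has $|v|<N$ and $\ell_{k+1}(v)=s_{k+1}(v)=1$, so each has positive height.

We claim that such a vector $v$ is witnessed by the window
$$W=[-t,r]\times[-N+1,0].$$
This window contains $0$ and $\bar v$. Suppose that $w\in\mathbb Z^3$ satisfies $\bar w\in W$ and $0<h(w)<h(v)$. Both $w$ and $v-w$ have size less than $N$ and positive height. So $\ell_{k+1}(w)$ and $\ell_{k+1}(v-w)$ are nonnegative integers with sum $1$. Let $y\in\{w,v-w\}$ be the vector with $\ell_{k+1}(y)=0$. It satisfies (7).

If $y=w$, then $y_1\le r$ and $y_2\le0$. If $y=v-w$, then $y_1\le0$ and $y_2\le r-1$. In both cases,
$$\min(y_1,y_2)\le0,\qquad\max(y_1,y_2)\le r.$$
Using (7), we get
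$$|y_1-y_2|=2\max(y_1,y_2)-(y_1+y_2)\le2r<R_k,$$
and therefore $y_1=y_2$. This common value is both nonpositive and nonnegative, so $\bar y=0$. Now $\ell_{k+1}(y)=0$ forces $y=0$, contradicting $h(y)>0$. This proves the claim.

Consequently $g(N)\ge\max(1,\lfloor M/q_k\rfloor)\ge M/(2q_k)$. Finally, $M\ge\min(N,R_k)/3$. ∎

*Proof of Theorem 2.* Suppose $R_k/3<N\le R_{k+1}/3$. Proposition 10, applied with $k$ and with $k+1$, gives
$$g(N)\ge\frac{R_k}{18q_k}=\frac{q_{k+1}}{18q_k^2}\qquad\text{and}\qquad g(N)\ge\frac N{6q_{k+1}}.$$
Multiplying these gives $g(N)^2\ge N/(108q_k^2)$. Hence
$$g(N)\ge\frac{\sqrt N}{11q_k}\qquad\text{for }R_k/3<N\le R_{k+1}/3.\tag{8}$$
Proposition 10 also gives
$$g(N)\ge\frac N{6q_k}\qquad\text{for }N=R_k/3.\tag{9}$$

Given $\psi$, take $q_1=3$. Having chosen $q_k$, choose a power $R_k\ge3$ of $3$, larger than the previous ratios, such that $\psi(N)\le1/(11q_k)$ for all $N\ge R_k/3$. Set $q_{k+1}=R_kq_k$. Then (8) and (9) give the first assertion.

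For $q_k=3^{k!}$ we have $R_k=q_k^k$. So in both (8) and (9) we have $q_k\le(3N)^{1/k}=N^{o(1)}$. The lower and upper limits of $\log g(N)/\log N$ are therefore at least $1/2$ and $1$, respectively. Parts (c) and (b) of Theorem 1 give the reverse inequalities. ∎

## 6. Few gaps in every dimension

*Proof of Theorem 3(a).* Set $q_k=1$ for $k\le0$. Given $N\ge2$, choose $k\ge1$ with $q_{k-1}<N\le q_k$. Put $m_j=q_{k-d+j}$ for $1\le j\le d$, and $Q=m_1\cdots m_d$. The $m_j$ are pairwise coprime, and
$$m_1,\dots,m_{d-1}<N\le m_d,\qquad Q\le q_k^2.$$
After a cyclic relabelling of the coordinates,
$$\theta_j=\frac{a_j}{m_j}+\varepsilon_j,\qquad\gcd(a_j,m_j)=1,\qquad\varepsilon_j=\sum_{i\ge0}\frac1{q_{k+j+id}}.$$
Put $b_j=a_jQ/m_j$ and $\ell(v)=Qv_0+\sum_j b_jv_j$. Then
$$h(v)=\frac{\ell(v)}Q+\sum_{j=1}^d\varepsilon_jv_j.$$

The growth condition on $(q_k)$ gives
$$N\sum_{j=1}^d\varepsilon_j\le\frac{2N}{q_{k+1}}\le\frac1Q,\qquad N\sum_{i=j+1}^d\varepsilon_i\le\frac{2N}{q_{k+j+1}}\le\varepsilon_j.$$
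So, for a nonzero integer vector $v$ with $|v|<N$, the height $h(v)$ has the sign of the first nonzero entry of $(\ell(v),v_1,\dots,v_d)$. Since $N$ is arbitrary, $\theta$ is independent. It also follows that the integer vectors $x$ with $\bar x\in B$, listed by increasing height, are in lexicographic order of $(\ell(x),x_1,\dots,x_d)$.

Call the set of these $x$ with $\ell(x)=n$ the *$n$th cluster*. By the Chinese remainder theorem, its projection to $B$ is given by
$$b_jx_j\equiv n\pmod{m_j},\qquad1\le j\le d.$$
Each $b_j$ is a unit modulo $m_j$, so this projection is a product of arithmetic progressions. The first $d-1$ progressions are nonempty, and the last has at most one term.

We count the differences $v=x'-x$ of consecutive vectors. Each is determined by $\ell(v)$ and $\bar v$. Say that a coordinate $j<d$ *resets* if $x_j\in[N-m_j,N-1]$ and $x'_j\in[0,m_j-1]$. In that case $v_j$ lies in a fixed interval of $2m_j-1$ integers, and its residue modulo $m_j$ is determined by $\ell(v)$. So, given $\ell(v)$, there are at most two possibilities for $v_j$.

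*Within a cluster.* Here $\ell(v)=0$. For some $j<d$, coordinate $j$ increases by $m_j$, coordinates $j+1,\dots,d-1$ reset, and the other coordinates of $\bar x$ do not change. The number of such differences is at most
$$\sum_{j=1}^{d-1}2^{d-1-j}=2^{d-1}-1.$$

*Between clusters.* Consecutive nonempty clusters $n<n'$ correspond to neighbours among the $N$ distinct points $tb_d/m_d\bmod1$, $0\le t<N$. Replace $b_d/m_d$ by a nearby irrational number that gives the same cyclic order. The three-distance theorem then shows that $v_d$ takes at most three values. Each value determines $\ell(v)=n'-n$, because
$$n'-n\equiv b_dv_d\pmod{m_d},\qquad 0<n'-n\le m_d.$$
Coordinates $1,\dots,d-1$ all reset. So there are at most $3\cdot2^{d-1}$ such differences.

Adding the two counts gives $g(N)\le2^{d+1}-1$. The case $N=1$ is trivial.

Finally, in the original labelling, for $k\equiv i\pmod d$ we have
$$\|q_k\theta_i\|\le\frac{2q_k}{q_{k+d}}\le2q_k^{1-4^d}=o(q_k^{-d}).$$
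So $\theta$ is not badly approximable. ∎

For example, since $2^7>3^4$, Theorems 1(a) and 3(a) apply to
$$\alpha=\sum_{j\ge1}2^{-7^{2j-1}},\qquad\beta=\sum_{j\ge1}3^{-7^{2j}}.$$
This pair has at most seven gap lengths for every $N$, and exactly seven on a set of upper density $1$.
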